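\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Morse theory, logarithmic barriers and minimality of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Randell and Dimca--Papadima that
the complement of a complex hyperplane arrangement is homotopy equivalent to a
CW complex with exactly $b_p$ cells of dimension $p$, where $b_p$ is the $p$-th
Betti number. A squared distance minus a suitably weighted sum of logarithms is
a proper perfect Morse function on the complement. We see this by removing the
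hyperplanes one at a time and applying the inverse function theorem. No
Lefschetz theorem is used.
\end{abstract}

\section{Introduction}

\footnotetext{2020 Mathematics Subject Classification. Primary 52C35, 32S22;
Secondary 57R70.
\par
Key words and phrases. hyperplane arrangement, minimal CW complex, perfect
Morse function}Let $\mathcal{A}=\{H_1,\ldots,H_n\}$ be an arrangement of affine
hyperplanes in $\mathbb{C}^{\ell}$, not necessarily central or essential. Write
$H_i=\alpha_i^{-1}(0)$ with $\alpha_i$ of degree one, and let
\[
M=\mathbb{C}^{\ell}\setminus(H_1\cup\cdots\cup H_n).
\]
Randell \cite{Randell} and Dimca and Papadima \cite{DP} proved that $M$ is
\emph{minimal}: it has the homotopy type of a CW complex with $b_p(M)$ cells of
dimension $p$, for every $p$. We prove this (Corollary \ref{minimal}) by showing
that for a generic point $a\in\mathbb{C}^{\ell}$ and weights
$\varepsilon_1\gg\cdots\gg\varepsilon_n>0$ the function
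\[
\tfrac12|z-a|^2-\sum_{i=1}^{n}\varepsilon_i\log|\alpha_i(z)|
\]
is a Morse function on $M$ with exactly $b_p(M)$ critical points of index $p$.
Its sublevel sets are compact, so ordinary Morse theory applies. The logarithms
are added one at a time. When $-\varepsilon\log|\alpha|$ is added, the old
critical points persist, and each critical point of the restriction to
$\{\alpha=0\}$ gives a new one whose index is greater by one. This is the
deletion-restriction recursion, which the Betti numbers also satisfy. The tools
are the inverse function theorem, the Gysin sequence and the basic theorem of
Morse theory.

The proofs in \cite{Randell,DP}, and the later ones of Yoshinaga
\cite{Yoshinaga} and Cohen and Orlik \cite{CO}, go by induction on the
dimension. They rest on a theorem of Lefschetz type \cite{HL,Le}, which says
that $M$ is obtained from a generic hyperplane section by attaching
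$\ell$-cells. The deduction from that theorem is short. The difficulty lies in
the theorem itself, which calls for Morse theory of non-proper functions or on
stratified spaces. There are also proofs by discrete Morse theory. Those of
Salvetti and Settepanella \cite{SS} and Lofano and Paolini \cite{LP} are for
complexified real arrangements. That of Adiprasito \cite{Adiprasito} covers all
$2$-arrangements, and develops a combinatorial Lefschetz theorem and a duality
for Morse matchings. We neither use nor reprove a hyperplane section theorem.
Our argument also recovers the minimality of $2$-arrangements (Corollary
\ref{two}).

Several ingredients have earlier sources. The distance from a generic point was
used for arrangements by Goresky and MacPherson \cite[Part III]{GM}, as a
stratified Morse function, and again in \cite{LP}. The sum of logarithms comes
from the master function, whose critical points were counted by Varchenko
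\cite{Varchenko} and Orlik and Terao \cite{OT}. The behavior of such critical
points as weights tend to zero is studied in \cite{GR,ABFKST}. The perturbed
equation (\ref{path}) below is a complex form of the one in the logarithmic
barrier method of optimization \cite{FM}, and Nguyen \cite{Nguyen} uses a similar
local analysis to compare the complement of a normal crossing divisor with that
of its smoothing. The cohomological facts in Theorem \ref{count} are due to
Brieskorn \cite{Brieskorn} and Orlik and Solomon \cite{OS}, and we include their
known short proof (see \cite{JR,OTBook}). What appears to be new is the
construction of a perfect Morse function on $M$ by an induction carried out on
all flats at once.

\section{Morse theory on the complement}

The result we need from Morse theory is the following.

\begin{theorem}
\label{morse}(\cite[Theorem 3.5]{Milnor}) Let $f$ be a smooth real function on
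a manifold $N$. If all critical points of $f$ are nondegenerate and all sets
$\{f\leq c\}$ are compact, then $N$ has the homotopy type of a CW complex with
one $p$-cell for each critical point of index $p$.
\end{theorem}

A \emph{flat} is a nonempty intersection of members of $\mathcal{A}$, and
$\mathbb{C}^{\ell}$ counts as a flat. For a flat $X$ and $0\leq k\leq n$ put
\[
X_k=X\setminus(H_1\cup\cdots\cup H_k),\qquad
f_k(z)=\tfrac12|z-a|^2-\sum_{i=1}^{k}\varepsilon_i\log|\alpha_i(z)|.
\]
We say that $H_k$ \emph{cuts} $X$ if $Y=X\cap H_k$ is neither empty nor all of
$X$. Then $Y$ is a flat, it is a hyperplane in $X$, and
$X_k=X_{k-1}\setminus Y_{k-1}$. If $H_k$ does not cut $X$, then $\alpha_k$ is
constant on $X$, and $X_k$ is either empty or equal to $X_{k-1}$.

We first check that critical points do not escape, to infinity or to an earlier
hyperplane, when the last weight tends to zero.

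\begin{proposition}
\label{compact}Fix a flat $X$, the point $a$ and positive weights
$\varepsilon_1,\ldots,\varepsilon_{k-1}$. Let $\varepsilon_k$ run through a
sequence of positive numbers tending to $0$, and let $z_m$ be a critical point
of $f_k|_{X_k}$ for the $m$-th of these. Then a subsequence of $(z_m)$ converges
to a point of $X_{k-1}$.
\end{proposition}

\begin{proof}
For any $x\in X$, the derivative of $f_k$ at $z_m$ in the direction $z_m-x$ is
zero. With $\langle\ ,\ \rangle$ the real inner product, this reads
\begin{equation}
\langle z_m-a,\,z_m-x\rangle=\sum_{i=1}^{k}\varepsilon_i
\re\left(1-\frac{\alpha_i(x)}{\alpha_i(z_m)}\right).\label{euler}
\end{equation}
Pass to a subsequence along which each $\alpha_i(z_m)$, $i\leq k$, either tends
to $0$ or is bounded away from $0$. Let $I$ be the set of indices of the first
kind. The image of $X$ under the affine map $(\alpha_i)_{i\in I}$ is closed, so
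some $x\in X$ has $\alpha_i(x)=0$ for all $i\in I$. For this $x$ the right side
of (\ref{euler}) is bounded. Hence $(z_m)$ is bounded, and we may assume that it
converges.

Now take $x=\lim z_m$, so that $\alpha_i(x)=0$ exactly for $i\in I$. The left
side of (\ref{euler}) tends to $0$. On the right, the $i$-th term equals
$\varepsilon_i$ if $i\in I$ and tends to $0$ otherwise. Since
$\varepsilon_1,\ldots,\varepsilon_{k-1}$ are fixed and positive, $I$ contains no
$i<k$. Thus $x\in X_{k-1}$.
\end{proof}

\begin{definition}
The function $f_k$ is \emph{good} if, for every flat $X$, the restriction
$f_k|_{X_k}$ has finitely many critical points, all are nondegenerate, and none
lies on a hyperplane of $\mathcal{A}$ that does not contain $X$. We then write
$c_p(X,k)$ for the number of those of index $p$.
\end{definition}

The only critical point of $f_0|_X$ is the orthogonal projection of $a$ to $X$,
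and it is a nondegenerate minimum. So $f_0$ is good provided $a$ avoids finitely
many proper affine subspaces. We fix such an $a$.

\begin{theorem}
\label{step}If $f_{k-1}$ is good, then $f_k$ is good for all sufficiently small
$\varepsilon_k>0$, and whenever $H_k$ cuts a flat $X$ in $Y$,
\[
c_p(X,k)=c_p(X,k-1)+c_{p-1}(Y,k-1).
\]
\end{theorem}

\begin{proof}
There are finitely many flats, so we may treat one flat $X$ at a time. If $H_k$
does not cut $X$, then either $X_k$ is empty or $f_k-f_{k-1}$ is constant on
$X_k=X_{k-1}$, and there is nothing to prove. So let $H_k$ cut $X$ in $Y$. Choose
affine coordinates $(u,w)\in\mathbb{R}^r\times\mathbb{C}$ on $X$ with
$w=\alpha_k$. Write $\varepsilon=\varepsilon_k$ and $f=f_{k-1}|_{X_{k-1}}$, so
that $f_k=f-\varepsilon\log|w|$ on $X_k$.

\emph{The critical points.} Let $f_u$ be the gradient of $f$ in $u$, and let
$f_w=\partial f/\partial w$ be the Wirtinger derivative. Consider the smooth map
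\[
\Psi=(f_u,\,2wf_w):X_{k-1}\rightarrow\mathbb{R}^r\times\mathbb{C}.
\]
Since $\partial\log|w|/\partial w=1/(2w)$, the critical points of $f_k|_{X_k}$
are exactly the solutions of
\begin{equation}
\Psi=(0,\varepsilon).\label{path}
\end{equation}
Note that every solution has $w\neq0$. As $f_{k-1}$ is good, $w$ and $f_w$ do
not both vanish at a point where $f_u=0$. So $\Psi$ has finitely many zeros, of
two kinds.

\begin{itemize}
\item[(A)] The critical points of $f$. Here $f_w=0$ and $w\neq0$, and
$d\Psi=(df_u,\,2w\,df_w)$. This is invertible because the Hessian of $f$ is
nondegenerate.

\item[(B)] The critical points of $f|_{Y_{k-1}}$. Here $w=0$ and $f_w\neq0$, and
$d\Psi=(df_u,\,2f_w\,dw)$. A vector in the kernel is tangent to $Y$ and lies in
the kernel of the Hessian of $f|_{Y_{k-1}}$, so $d\Psi$ is again invertible.
\end{itemize}

By the inverse function theorem, the zeros $q$ have disjoint open neighborhoods
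in each of which, for small $\varepsilon$, equation (\ref{path}) has exactly one
solution $q(\varepsilon)=q+O(\varepsilon)$. For small $\varepsilon$ there are no
other solutions. Otherwise, by Proposition \ref{compact}, solutions outside
these neighborhoods would accumulate as $\varepsilon\rightarrow0$ at a point of
$X_{k-1}$, and that point would be a zero of $\Psi$.

\emph{Their indices.} The Hessian of $f_k|_{X_k}$ at $q(\varepsilon)=(u,w)$ is
the quadratic form
\[
(\xi,\eta)\mapsto D^2f_{q(\varepsilon)}(\xi,\eta)+\varepsilon\re(\eta^2/w^2)
\]
on $\mathbb{R}^r\times\mathbb{C}$. In case (A) it tends to $D^2f_q$ as
$\varepsilon\rightarrow0$. In case (B) substitute
$\eta=w\zeta/\sqrt{\varepsilon}$. Since $w=O(\varepsilon)$, the resulting form in
$(\xi,\zeta)$ tends to
\[
D^2f_q(\xi,0)+\re(\zeta^2),
\]
the sum of the Hessian of $f|_{Y_{k-1}}$ and a form of signature $(1,1)$. So for
small $\varepsilon$ the point $q(\varepsilon)$ is nondegenerate. Its index is
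that of $q$ in case (A), and is greater by one in case (B). This gives the
formula.

\emph{Their position.} Let $H_j$ be a hyperplane not containing $X$. If
$q\notin H_j$, then $q(\varepsilon)\notin H_j$ for small $\varepsilon$. If
$q\in H_j$, then, since $f_{k-1}$ is good, $q$ is of kind (B) and $H_j$ contains
$Y$. Then $X\cap H_j=Y$, which does not contain $q(\varepsilon)$. Thus $f_k$ is
good.
\end{proof}

\medskip
\textbf{Example }\ Take $\ell=n=1$, $\alpha_1=z$ and $a$ real and positive.
Equation (\ref{path}) is $z(\bar{z}-a)=\varepsilon$, with solutions
$z=\frac12(a\pm\sqrt{a^2+4\varepsilon})$. One is a minimum near $a$, of kind
(A). The other is a saddle near $-\varepsilon/a$, of kind (B), lying just behind
the puncture as seen from $a$. They give the $0$-cell and the $1$-cell of
$\mathbb{C}^{\ast}\simeq S^1$.

\medskip
We now choose $\varepsilon_1,\ldots,\varepsilon_n$ in turn by Theorem
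\ref{step}, and compare critical points with cohomology. Coefficients are
integers. Let $\omega_i$ be the pullback by $\alpha_i$ of the standard generator
of $H^1(\mathbb{C}^{\ast})$.

\begin{theorem}
\label{count}For every flat $X$ and all $k$ and $p$, the group $H^p(X_k)$ is
free of rank $c_p(X,k)$. The ring $H^{\ast}(X_k)$ is generated by
$\omega_1,\ldots,\omega_k$.
\end{theorem}

\begin{proof}
We use induction on $k$, for all flats together. The case $k=0$ is clear, since
$X$ is contractible. In the inductive step we may assume that $H_k$ cuts $X$ in
$Y$, since otherwise $X_k$ is empty or nothing changes. Then $Y_{k-1}$ is the
zero set of the submersion $\alpha_k:X_{k-1}\rightarrow\mathbb{C}$. The exact
sequence of the pair $(X_{k-1},X_k)$ and the Thom isomorphism give the Gysin
sequence
\[
\cdots\rightarrow H^p(X_{k-1})\rightarrow H^p(X_k)\overset{\rho}{\rightarrow}
H^{p-1}(Y_{k-1})\rightarrow H^{p+1}(X_{k-1})\rightarrow\cdots.
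\]
The coboundary of $\omega_k$ is the Thom class, so
$\rho(\beta\cup\omega_k)=\pm\beta|_{Y_{k-1}}$ for $\beta\in H^{p-1}(X_{k-1})$.
By induction $H^{\ast}(Y_{k-1})$ is generated by $\omega_1,\ldots,\omega_{k-1}$,
and these classes extend to $X_{k-1}$. Hence $\rho$ is onto in every degree, and
\[
H^p(X_k)=H^p(X_{k-1})+H^{p-1}(X_{k-1})\cup\omega_k
\cong H^p(X_{k-1})\oplus H^{p-1}(Y_{k-1}).
\]
Both claims now follow from the inductive hypothesis and Theorem \ref{step}.
\end{proof}

\medskip
The minimality theorem follows at once.

\begin{corollary}
\label{minimal}The complement $M$ of any complex hyperplane arrangement has the
homotopy type of a CW complex with exactly $b_p(M)$ cells of dimension $p$, for
every $p$.
\end{corollary}

\begin{proof}
Each $\log|\alpha_i(z)|$ is bounded above by a constant multiple of
$\log(2+|z|)$. So $f_n(z)\rightarrow+\infty$ as $z\in M$ tends to infinity or to
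a point of some $H_i$, and the sublevel sets of $f_n$ in $M$ are compact. By
Theorem \ref{count} with $X=\mathbb{C}^{\ell}$ and $k=n$, the Morse function
$f_n$ has $b_p(M)$ critical points of index $p$. Apply Theorem \ref{morse}.
\end{proof}

\medskip
The definition of minimality of Papadima and Suciu \cite{PS}, used in
\cite{Randell}, also asks that the homology be torsion-free and that the
cohomology ring be generated in degree one. Both conditions follow from Theorem
\ref{count}. We also recover the cell counts of \cite{Randell} for the
projectivized complement and the Milnor fiber.

\begin{corollary}
Let the $\alpha_i$ be linear forms, $n\geq1$. Put $M^{\ast}=M/\mathbb{C}^{\ast}$
and $F=\{\alpha_1\cdots\alpha_n=1\}$. Then $M^{\ast}$ is minimal, and $F$ has the
homotopy type of a CW complex with $n\,b_p(M^{\ast})$ cells of dimension $p$.
\end{corollary}

\begin{proof}
The space $M^{\ast}\cong M\cap\{\alpha_1=1\}$ is the complement of an affine
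arrangement, so all of the above applies to it. Its Morse function pulls back
along the $n$-sheeted covering $F\rightarrow M^{\ast}$ to a Morse function with
compact sublevel sets and $n$ times as many critical points of each index.
\end{proof}

\medskip
Unwinding the recursion of Theorem \ref{step}, from $k=n$ down to $k=0$, labels
the cells combinatorially. One records the steps at which kind (B) occurs.

\begin{corollary}
The $p$-cells of the complex in Corollary \ref{minimal} correspond to the
sequences $i_1<\cdots<i_p$ such that, for each $j$, the intersection
$H_{i_j}\cap\cdots\cap H_{i_p}$ is nonempty and lies in no $H_i$ with $i<i_j$.
\end{corollary}

These are the no-broken-circuit sets of $\mathcal{A}$ (see \cite{OTBook}).

\medskip
\textbf{Example }\ Take three lines through the origin of $\mathbb{C}^2$, and
record critical points by the polynomial $\sum c_pt^p$. On $\mathbb{C}^2$ the
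functions $f_0,f_1,f_2$ give $1$, $1+t$ and $(1+t)^2$. On the line $H_3$ the
function $f_1$ gives $1+t$, and so does $f_2$, because the point $H_3\cap H_2$
has already been removed. So $f_3$ gives
\[
(1+t)^2+t(1+t)=1+3t+2t^2
\]
on $M$. The two $2$-cells have labels $(1,2)$ and $(1,3)$.

\medskip
Finally, the complex structure has played almost no part. A
\emph{$2$-arrangement} is a finite set of affine subspaces $H_i$ of codimension
two in $\mathbb{R}^d$, all of whose nonempty intersections have even
codimension.

\begin{corollary}
\label{two}(Adiprasito \cite{Adiprasito}) The complement of a $2$-arrangement is
minimal.
\end{corollary}

\begin{proof}
Write $H_i=\alpha_i^{-1}(0)$ with $\alpha_i:\mathbb{R}^d\rightarrow\mathbb{C}$
real affine. If $H_k$ cuts a flat $X$, then by parity $X\cap H_k$ has
codimension two in $X$, so $\alpha_k$ maps $X$ onto $\mathbb{C}$ and can serve as
the coordinate $w$. The proofs above therefore apply as written, except that
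$\alpha_k$ need not be constant on a flat $X$ disjoint from $H_k$. In that case
$\log|\alpha_k|$ is smooth on $X$ and $X_k=X_{k-1}$. By the implicit function
theorem, each critical point of $f_{k-1}|_{X_k}$ has, for small
$\varepsilon_k$, exactly one critical point of $f_k|_{X_k}$ near it. The latter is
nondegenerate, has the same index, and still avoids the $H_j$ not containing
$X$. Proposition \ref{compact} excludes other critical points, as before. So
$f_k$ satisfies the goodness condition on $X$ and $c_p(X,k)=c_p(X,k-1)$, which
is all that was used in this case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Randell}Randell, R., Morse theory, Milnor fibers and minimality of
hyperplane arrangements, Proc. Amer. Math. Soc. \textbf{130} (2002), 2737--2743.

\bibitem{DP}Dimca, A. and Papadima, S., Hypersurface complements, Milnor fibers
and higher homotopy groups of arrangements, Ann. of Math. \textbf{158} (2003),
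473--507.

\bibitem{Yoshinaga}Yoshinaga, M., Hyperplane arrangements and Lefschetz's
hyperplane section theorem, arXiv:math/0507311.

\bibitem{CO}Cohen, D. C. and Orlik, P., Stratified Morse theory in arrangements,
arXiv:math/0603471.

\bibitem{HL}Hamm, H. and L\^{e}, D. T., Un th\'{e}or\`{e}me de Zariski du type de
Lefschetz, Ann. Sci. \'{E}cole Norm. Sup. (4) \textbf{6} (1973).

\bibitem{Le}L\^{e}, D. T., Calcul du nombre de cycles \'{e}vanouissants d'une
hypersurface complexe, Ann. Inst. Fourier \textbf{23} (1973), no. 4, 261--270.

\bibitem{SS}Salvetti, M. and Settepanella, S., Combinatorial Morse theory and
minimality of hyperplane arrangements, Geom. Topol. \textbf{11} (2007),
1733--1766.

\bibitem{LP}Lofano, D. and Paolini, G., Euclidean matchings and minimality of
hyperplane arrangements, arXiv:1809.02476.

\bibitem{Adiprasito}Adiprasito, K. A., Combinatorial stratifications and
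minimality of 2-arrangements, arXiv:1211.1224.

\bibitem{GM}Goresky, M. and MacPherson, R., Stratified Morse Theory, Springer
Verlag, 1988.

\bibitem{Varchenko}Varchenko, A., Critical points of the product of powers of
linear functions and families of bases of singular vectors, Compositio Math.
\textbf{97} (1995), 385--401.

\bibitem{OT}Orlik, P. and Terao, H., The number of critical points of a product
of powers of linear functions, Invent. Math. \textbf{120} (1995), 1--14.

\bibitem{GR}Gross, E. and Rodriguez, J. I., Maximum likelihood geometry in the
presence of data zeros, arXiv:1310.4197.

\bibitem{ABFKST}Agostini, D., Brysiewicz, T., Fevola, C., K\"{u}hne, L.,
Sturmfels, B. and Telen, S., Likelihood degenerations, arXiv:2107.10518.

\bibitem{FM}Fiacco, A. V. and McCormick, G. P., Nonlinear Programming:
Sequential Unconstrained Minimization Techniques, Wiley, 1968.

\bibitem{Nguyen}Nguyen, K. L., On the complement of a positive normal crossing
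divisor with no triple intersection in a projective variety, arXiv:1512.08537.

\bibitem{Brieskorn}Brieskorn, E., Sur les groupes de tresses, S\'{e}minaire
Bourbaki 1971/72, Lecture Notes in Math. \textbf{317}, Springer Verlag, 1973,
21--44.

\bibitem{OS}Orlik, P. and Solomon, L., Combinatorics and topology of complements
of hyperplanes, Invent. Math. \textbf{56} (1980), 167--189.

\bibitem{JR}Jozsa, R. and Rice, J., On the cohomology ring of hyperplane
complements, Proc. Amer. Math. Soc. \textbf{113} (1991), 973--981.

\bibitem{OTBook}Orlik, P. and Terao, H., Arrangements of Hyperplanes,
Grundlehren der mathematischen Wissenschaften \textbf{300}, Springer Verlag,
1992.

\bibitem{Milnor}Milnor, J., Morse Theory, Annals of Math. Studies \textbf{51},
Princeton University Press, 1963.

\bibitem{PS}Papadima, S. and Suciu, A., Higher homotopy groups of complements of
complex hyperplane arrangements, arXiv:math/0002251.

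\end{thebibliography}
\end{document}
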